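\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks = true, citecolor = blue]{hyperref}

\title[Simple groups of Morley rank $5$]{A short proof that simple groups of Morley rank $5$ are bad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{algconj}{Algebraicity Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem*{setup}{Setup}

\newcommand{\cibo}{\textbf{CiBo}}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\ssl}{SL}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\begin{abstract}
Deloro and Wiscons proved that in a simple group of Morley rank $5$, every proper definable connected subgroup is nilpotent of rank at most $2$. We give a short proof which needs neither the classification of groups of even and mixed type nor that of $N_\circ^\circ$-groups. We first show that non-trivial elements have centralisers of rank at most $2$, and then count involutions.
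\end{abstract}

\maketitle

A group of finite Morley rank carries a dimension on its definable sets, much as an algebraic group does on its constructible sets. The subject has grown around the prediction, due to Cherlin and Zilber, that for simple groups there are no other examples.

\begin{algconj}
Every infinite simple group of finite Morley rank is an algebraic group over some algebraically closed field.
\end{algconj}

In rank at most $3$ this holds, by work of Reineke \cite{Rei75}, Cherlin \cite{Che79}, and Fr\'econ \cite{Fre18}. The hard case was that of a \emph{bad group}: a nonsoluble group in which every proper definable soluble subgroup is nilpotent-by-finite. Wiscons \cite{Wis16} showed that a simple group of rank $4$ must be bad, and Deloro and Wiscons then reached rank $5$.

\begin{theorem*}[Deloro and Wiscons \cite{DW18}]
Let $G$ be a simple group of Morley rank $5$. Then every proper definable connected subgroup of $G$ is nilpotent and has rank at most $2$. In particular, $G$ is a bad group.
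\end{theorem*}

The only proof we know of is the original one, which starts from two large classifications. The book of Alt\i nel, Borovik, and Cherlin \cite{ABC08} removes even and mixed type. The analysis of $N_\circ^\circ$-groups by Deloro and Jaligot \cite{DJ16} then reduces odd type to three configurations, called \cibo$_1$, \cibo$_2$, and \cibo$_3$. The first of these requires an identification theorem for Moufang sets \cite{Wis14}, and the third requires Bachmann's theorem.

We give a proof that invokes none of these four results. Besides textbook material and the description of groups of rank at most $3$, it uses two general theorems on connected groups, both with short proofs: centralisers of decent tori are connected, and finite Sylow $2$-subgroups are trivial. The saving comes from postponing involutions. In Section~\ref{s:centralisers} we show, with no assumption on $2$-torsion, that \emph{every non-trivial element of $G$ has a centraliser of rank at most $2$}. The set of involutions, if non-empty, then has rank exactly $3$, and Section~\ref{s:involutions} turns this into a contradiction.

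Several ingredients are borrowed, although we prove everything we need of them. From \cite[\S\S2 and 3.1]{DW18} we take the comparison of Fitting subgroups of soluble subgroups of rank $3$, the resulting $2$-transitive action, and the passage from a nonsoluble centraliser to the normaliser of a unipotent subgroup. The graph in Lemma~\ref{l:centre} is a relative of their plane of involutions. The count of pairs of involutions goes back to Brauer and Fowler \cite{BF55}; it is combined with generic covering arguments in \cite{Wis16}, \cite{DW18}, and \cite{DW20}. The first of these papers already avoids the large classifications, in rank $4$. Finally, the relation used in Lemma~\ref{l:even} is the $\ssl_2$ case of Suzuki's structure identity \cite{Suz62}.

\section{Background}

Our general reference is \cite{BN94}. We freely use additivity of the rank, connected components, the lifting of torsion from definable quotients, and Zilber's Indecomposability and Field Theorems. From now on, subgroups are definable unless they are called $2$-subgroups. Simplicity passes to elementary extensions and the conclusion of the Theorem descends from them, so we work in an $\omega$-saturated structure.

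By a \emph{torus} we mean a decent torus, that is, a divisible abelian group which is the definable hull of its torsion. Definable quotients of tori and products of commuting tori are tori.

\subsection{Groups of small rank}

\begin{fact}[\cite{Rei75}]\label{f:one}
A connected group of rank $1$ is abelian, and is either divisible or of prime exponent.
\end{fact}

Hence such a group $A$ is a torus as soon as it maps definably onto a non-trivial torus. If $A$ is divisible, then by saturation it has elements of infinite order. The definable hull of any such element $a$ is $A$, so $C(a) = C(A)$ in any ambient group.

\begin{fact}[{\cite{Che79}; see also \cite[\S2.1]{Wis16}}]\label{f:two}
A connected group $B$ of rank $2$ is soluble. If it is nilpotent, it is abelian or of finite exponent. Otherwise $Z(B)$ is finite and $B = U \rtimes T$, where $U = B' \cong K_+$ for an algebraically closed field $K$, and $T$ is a torus which induces on $U$ the scalar action of $K^\times$. In this case the connected subgroups of rank $1$ are $U$ and the conjugates of $T$.
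\end{fact}

\begin{observation}\label{o:two}
Let $A < B$ be connected groups of ranks $1$ and $2$.
\begin{enumerate}
\item If $Z(B)$ is infinite, or equivalently if $B$ is nilpotent, then $A \le Z(B)$.
\item If $A$ is not normal in $B$, then $B = B' \rtimes A$ is nonnilpotent, $A$ is a self-normalising torus, and no automorphism of $B$ inverts $A$.
\end{enumerate}
\end{observation}
\begin{proof}
In (1), either $A \le Z^\circ(B)$ or $B = AZ^\circ(B)$ is abelian. In (2), we may therefore take $T = A$ in Fact~\ref{f:two}, and $N_U(A) = C_U(A) = 1$. An automorphism inverting $A$ would induce an additive bijection $\alpha$ of $K$ with $\alpha(\lambda x) = \lambda^{-1}\alpha(x)$. This gives $(\lambda+1)^{-1} = \lambda^{-1}+1$ for all $\lambda \neq 0,-1$, which is absurd.
\end{proof}

\begin{fact}[\cite{Che79} and \cite{Fre18}]\label{f:three}
A nonsoluble connected group $P$ of rank $3$ has finite centre, and $P/Z(P) \cong \psl_2(K)$ for a definable algebraically closed field $K$ of rank $1$.
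\end{fact}

The subgroups of $P$ can be read off from those of $\psl_2(K)$. There is a nonnilpotent connected subgroup $B = U \rtimes T$ of rank $2$, every proper infinite connected subgroup is conjugate to $B$, $U$, or $T$, and $P = \langle B, B^n\rangle$ for some $n \in N_P(T)$.

\begin{fact}[{Hrushovski; \cite[Theorem~11.98]{BN94}}]\label{f:hru}
A group of finite Morley rank with a faithful, transitive, definable action on a set of rank $1$ and degree $1$ has rank at most $3$.
\end{fact}

\subsection{Soluble groups, tori, and involutions}

We write $F^\circ(H)$ for the largest connected normal nilpotent subgroup of $H$.

\begin{fact}[{\cite[Corollary~9.9 and Theorem~9.21]{BN94}}]\label{f:soluble}
If $H$ is connected and soluble, then $H/F^\circ(H)$ is divisible and abelian.
\end{fact}

\begin{fact}[{\cite[Theorem~6.16]{BN94} and \cite[Theorem~1]{AB08}}]\label{f:tori}
Let $T$ be a torus in a connected group. Then $N^\circ(T)$ centralises $T$, and $C(T)$ is connected.
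\end{fact}

\begin{fact}[{\cite[Theorem~1]{BBC07}, with \cite[Corollary~6.22]{BN94}}]\label{f:bbc}
A connected group with an involution has infinite Sylow $2$-subgroups. It therefore contains an infinite elementary abelian $2$-subgroup or a torus with an involution.
\end{fact}

\section{Bounding the centralisers}\label{s:centralisers}

\begin{setup}
For the rest of the paper, $G$ is a simple group of Morley rank $5$.
\end{setup}

This section is devoted to the following bound.

\begin{proposition}\label{p:centralisers}
If $1 \neq x \in G$, then $\rk C(x) \le 2$.
\end{proposition}

By Fact~\ref{f:hru}, proper subgroups of $G$ have rank at most $3$. So our task is to understand those of rank $3$, and we start with three consequences of simplicity and additivity.

\begin{observation}\label{o:three}
Let $H$ and $L$ be distinct connected subgroups of rank $3$.
\begin{enumerate}
\item The intersection $H \cap L$ is infinite.
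\item No proper non-trivial subgroup is normalised by both $H$ and $L$.
\item The conjugates of $H$ form a set of rank $2$ and degree $1$, and $H$ permutes transitively those which meet it in rank $1$.
\end{enumerate}
\end{observation}
\begin{proof}
For (1), note that $3+3>5$. In (2), both groups would equal the connected normaliser. In (3), the set of conjugates is $G/N(H)$. A conjugate meeting $H$ in rank $1$ has an $H$-orbit of rank $2$, and there is room for only one such orbit.
\end{proof}

\subsection{Killing infinite centres: a commuting graph}

\begin{lemma}\label{l:centre}
Every connected subgroup of rank $3$ has finite centre.
\end{lemma}
\begin{proof}
Let $H$ be connected of rank $3$. If $\rk Z(H) \ge 2$, then each connected $D \le H$ is normal in $H$, since $D \le Z^\circ(H)$ or $H = DZ^\circ(H)$. Taking $D = (H\cap H^g)^\circ$ with $H^g \neq H$ contradicts Observation~\ref{o:three}. So $\rk Z(H) \le 1$. By Fact~\ref{f:tori}, it follows that
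\begin{equation}\label{e:torus}
\text{no torus of rank $2$ is normal in a connected subgroup of rank $3$.}\tag{$*$}
\end{equation}

Let $\mathcal{Z}$ be the set of connected subgroups $Z$ of rank $1$ for which $H_Z := C^\circ(Z)$ has rank $3$. Then $Z = Z^\circ(H_Z)$, so $H_Z$ determines $Z$. Suppose for a contradiction that $\mathcal{Z} \neq \emptyset$. Call two members of $\mathcal{Z}$ \emph{neighbours} if they are distinct and commute. As $G$ is simple, no member commutes with all conjugates of a member.

\smallskip
\emph{Step 1. If $Y,Z \in \mathcal{Z}$ do not commute, then $D := (H_Y \cap H_Z)^\circ$ lies in $\mathcal{Z}$ and is a neighbour of both.}

The group $D$ is infinite and contains neither $Y$ nor $Z$. If it had rank $2$, it would be normal in $H_Y = DY$ and in $H_Z = DZ$. So $\rk D = 1$. Now $C^\circ(D)$ has infinite centre and contains the non-commuting groups $Y$ and $Z$. By Observation~\ref{o:two}(1), it has rank $3$.

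\smallskip
\emph{Step 2. Every $Z \in \mathcal{Z}$ is a torus.}

Take a conjugate $Y$ of $Z$ not commuting with $Z$, and let $D$ be as in Step~1. If $DY$ or $DZ$ is not normal in $H_D$, then Observation~\ref{o:two}(2), applied in $H_D/D$, shows that $Y$ or $Z$ is a torus, and we are done. So assume both are normal. Then $[Z,Y] \le (DY \cap DZ)^\circ = D$, which is central in $H_D$. Thus for suitable $y \in Y$, the map $z \mapsto [z,y]$ is a homomorphism from $Z$ onto $D$. Moreover $DZ$ cannot also be normal in $H_Z$, so Observation~\ref{o:two}(2) in $H_Z/Z$ shows that $D$ is a torus. Hence so is $Z$.

\smallskip
\emph{Step 3. The group $H_Z$ is transitive on the neighbours of $Z$.}

Let $A$ be a neighbour of $Z$. Then $(H_A \cap H_Z)^\circ = AZ$ is a torus of rank $2$, so it is not normal in $H_A$. Therefore some $H_A$-conjugate $Y$ of $Z$ is not contained in $H_Z$. By Step~1, $A = (H_Y \cap H_Z)^\circ$. Now apply Observation~\ref{o:three}(3).

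\smallskip
\emph{Step 4. Any two neighbours $A$ and $Z$ are swapped by an element of $G$.}

Choose a conjugate $A_1$ of $A$ not commuting with $Z$, and let $D$ be a common neighbour of $A_1$ and $Z$. By Step~3, $D$ is conjugate to $A$, being a neighbour of $Z$; it is also conjugate to $Z$, being a neighbour of $A_1$. So $A^g = Z$ for some $g$. Then $Z^g$ is a neighbour of $Z$, and $Z^{gh} = A$ for some $h \in H_Z$. The element $gh$ is as required.

\smallskip
Now fix neighbours $A$ and $Z$, and let $T = AZ$. By Fact~\ref{f:tori}, $C(T) = (H_A\cap H_Z)^\circ = T$ and $N(T)/T$ is finite. By Step~4 this quotient has even order, so some $n \in N(T)$ induces an automorphism of order $2$ on $T$. This element does not invert $T$. If it did, it would act on $H_Z/Z$ and invert the non-normal subgroup $T/Z$, against Observation~\ref{o:two}(2).

Thus $S := \{tt^n : t \in T\}$ is a non-trivial torus centralised by $n$, and it has rank $1$ since $n$ does not centralise $T$. The connected group $C(S)$ contains $T$ and $n$, so it has rank $3$. By \eqref{e:torus} and Observation~\ref{o:two}(2), $T/S$ is self-normalising in $C(S)/S$. This puts $n$ in $T$, a contradiction.
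\end{proof}

\begin{corollary}\label{c:centre}
The centraliser of a non-trivial torus is connected, abelian, and of rank at most $2$. Two distinct connected nilpotent subgroups of rank $2$ have finite intersection.
\end{corollary}
\begin{proof}
The centraliser is connected with infinite centre, so Lemma~\ref{l:centre} and Fact~\ref{f:two} apply. A connected subgroup of rank $1$ common to the two nilpotent groups would be central in both. Its centraliser would then have rank $3$, against Lemma~\ref{l:centre}.
\end{proof}

\subsection{Soluble subgroups of rank \texorpdfstring{$3$}{3}}

\begin{lemma}\label{l:soluble}
Let $H$ be a connected soluble subgroup of rank $3$, and let $X$ be the set of its conjugates. Then $F := F^\circ(H)$ has rank $2$, and $G$ is $2$-transitive on $X$. If $H_1 \in X\setminus\{H\}$, then $A := (H\cap H_1)^\circ$ has the following properties:
\begin{enumerate}
\item $A$ is divisible of rank $1$, and $A \not\le F$;
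\item $A$ lies in no third member of $X$, and $N^\circ(A) = A$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:centre}, $H$ is not nilpotent, so $1 < H' \le F < H$. If $F$ had rank $1$, the Field Theorem would give $\rk H/C_H(F) \le 1$, and $C_H^\circ(F)$ would be a nilpotent normal subgroup larger than $F$. So $\rk F = 2$. Let $F_1 = F^\circ(H_1)$. Then $F_1 \neq F$ by Observation~\ref{o:three}(2), so $F \cap F_1$ is finite by Corollary~\ref{c:centre}.

Suppose $\rk A = 2$. The connected group $A'$ lies in $F\cap F_1$, so $A$ is abelian. As $A$ meets each of $F$ and $F_1$ infinitely, Corollary~\ref{c:centre} gives $F = A = F_1$, which is false. So $\rk A = 1$. By Observation~\ref{o:three}(3), $H$ is transitive on $X \setminus\{H\}$, and $G$ is $2$-transitive. An element swapping $H$ and $H_1$ normalises $A$, so $A \le F$ would imply $A \le F\cap F_1$. Hence $A \not\le F$ and $H = FA$. By Facts~\ref{f:one} and~\ref{f:soluble}, $A$ is divisible. This proves (1).

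Next we check that $N_H(A) = A$, by an argument familiar from the theory of Carter subgroups. Let $E = N_F(A)$. For $e \in E$, the group $[A,e]$ is connected and lies in the finite group $A \cap F$, so $E = C_F(A)$. If $E$ had rank $2$, then $A$ would be central in $H$; if it had rank $1$, then $E^\circ$ would be. So $E$ is finite, say of order $m$. Take $a \in A$ of infinite order. For each $e \in E$ we have $(ae)^m = a^m$, so $C_F(ae) \le C_F(a^m) = E$. The $F$-conjugacy class of $ae$ is therefore generic in the coset $aF$, and as $F$ is connected, $ae = a^f$ for some $f \in F$. Taking $m$th powers shows that $f \in E$, whence $e = 1$. Thus $N_H(A) = EA = A$.

Finally, any member of $X\setminus\{H\}$ has the form $H_1^h$ with $h \in H$. If it contains $A$, then $A = (H\cap H_1^h)^\circ = A^h$, so $h \in A$ and $H_1^h = H_1$. It follows that $N(A)$ preserves $\{H,H_1\}$, so $N^\circ(A) \le (H \cap H_1)^\circ = A$.
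\end{proof}

\begin{lemma}\label{l:amalgam}
Let $H$ and $P$ be connected subgroups of rank $3$, with $H$ soluble and $P$ not. Then $\rk (H\cap P) \neq 2$.
\end{lemma}
\begin{proof}
Otherwise we may take $(H \cap P)^\circ = B = U\rtimes T$ and $n \in N_P(T)$ as described after Fact~\ref{f:three}. Since $\langle B, B^n\rangle = P$, we have $H^n \neq H$. By Lemma~\ref{l:soluble}(2), the only conjugates of $H$ containing $T$ are $H$ and $H^n$. By Lemma~\ref{l:soluble}(1), the only one containing $U = B' \le F^\circ(H)$ is $H$.

But every conjugate of $H$ meets $P$ infinitely, and so contains a $P$-conjugate of $U$ or of $T$. Hence $P$ is transitive on the conjugates of $H$. These form a set of rank $2$, whereas the $P$-orbit of $H$ has rank at most $\rk P/B = 1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:centralisers}]
Suppose that $H = C^\circ(x)$ has rank $3$. If $H$ is soluble, then for each conjugate $H_1 \neq H$ the element $x$ normalises $H$ and $(H \cap H_1)^\circ$, hence also $H_1$ by Lemma~\ref{l:soluble}(2). So $x$ is in the kernel of the action of $G$ on the conjugates of $H$, against simplicity.

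So $H$ is nonsoluble. Choose a conjugate $x^g$ not commuting with $x$. The infinite group $U := (H \cap H^g)^\circ$ is centralised by $x$ and $x^g$, so by Corollary~\ref{c:centre} it contains no non-trivial torus. By the list of subgroups following Fact~\ref{f:three}, $U$ has rank $1$, and $N_H^\circ(U)$ and $N_{H^g}^\circ(U)$ have rank $2$. These two groups are distinct, as $H \cap H^g$ has rank $1$. Thus $N^\circ(U)$ has rank $3$. It is soluble by Fact~\ref{f:two} and meets $H$ in rank $2$, contradicting Lemma~\ref{l:amalgam}.
\end{proof}

\section{Using the bound}\label{s:involutions}

The Theorem will follow quickly from the next statement.

\begin{proposition}\label{p:involutions}
The group $G$ has no involutions.
\end{proposition}

\begin{setup}
Suppose that $G$ has an involution. Let $J = \{g \in G : g^2 = 1\}$, and let $\mu : J\times J \to G$ be the product map.
\end{setup}

\subsection{Counting involutions}

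\begin{lemma}\label{l:count}
The set $J$ has rank $3$. Every involution has a centraliser of rank $2$, and there are finitely many conjugacy classes of involutions.
\end{lemma}
\begin{proof}
If $\mu(i,j) = x \neq 1$, then $i$ determines $j$ and inverts $x$. The elements inverting $x$ form a coset of $C(x)$, so the fibre over $x$ has rank at most $2$. Hence $2\rk J \le 5+2$, and $\rk J \le 3$. On the other hand, each class of involutions has rank at least $3$ by Proposition~\ref{p:centralisers}.
\end{proof}

The following remark is standard.

\begin{observation}\label{o:invert}
Let $V$ be a connected subgroup and $w \in J \cap N(V)$. If $J \cap wV$ is generic in $wV$, then $V$ is abelian and $w$ inverts it.
\end{observation}
\begin{proof}
The set $Y$ of elements of $V$ inverted by $w$ is generic. Each $v \in Y$ commutes with the generic set $Y \cap v^{-1}Y$, so is central in $V$. Hence $V$ is abelian, and $Y$ is a generic subgroup.
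\end{proof}

\begin{lemma}\label{l:inverted}
Let $H$ and $A$ be as in Lemma~\ref{l:soluble}. Then every conjugacy class $I$ of involutions has a member inverting $A$.
\end{lemma}
\begin{proof}
As $H$ is not abelian, Observation~\ref{o:invert} gives $\rk (I \cap N(H)) < 3$. So $w \mapsto H^w$ maps the set $I \setminus N(H)$ of rank $3$ into the set $X\setminus\{H\}$ of rank $2$, and has an infinite fibre. Conjugating by an element of $H$, we may assume it is the fibre over $H_1$. Its members swap $H$ and $H_1$, so they normalise $A$. Since $N^\circ(A) = A$, infinitely many of them lie in one coset of $A$, and Observation~\ref{o:invert} applies again.
\end{proof}

\subsection{Killing even and mixed type: an element of order \texorpdfstring{$3$}{3}}

\begin{lemma}\label{l:even}
There is no infinite elementary abelian $2$-subgroup in $G$.
\end{lemma}
\begin{proof}
Otherwise, choose a definable connected subgroup $U \neq 1$ of exponent $2$ and of maximal rank. For $1 \neq v \in U$, the group $C^\circ(v)$ has rank $2$ and contains $U$. It is nilpotent: if not, then by Fact~\ref{f:two}, $U$ would be its derived subgroup and $v$ would not be central. So $U$ is central in it, and
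\[C^\circ(v) = C^\circ(U) =: V \quad\text{for all } 1 \neq v \in U.\]
For $g \in N(V)$, the group $UU^g$ again has exponent $2$. By maximality, $N(V) = N(U)$.

By Lemma~\ref{l:count}, the conjugacy class of some $u \in U$ meets $U$ generically. The set $\{g \in G : u^g \in U\}$ then has rank $2 + \rk U$, and it lies in $N(V)$. So $\rk U = 1$, and $H := N^\circ(U)$ has rank $3$. This group is soluble by Fact~\ref{f:two}. By Lemma~\ref{l:soluble} we have $F^\circ(H) = V$, so $N(H) = N(U)$.

For any conjugate $H_1 \neq H$, the group $A = (H\cap H_1)^\circ$ is not normal in $UA$, because $N^\circ(A) = A$. So $A$ acts on $U$ as $K^\times$ acts on $K_+$, for an algebraically closed field $K$ of characteristic $2$. In particular, $A$ is transitive on $U \setminus\{1\}$ and has an element $c$ of order $3$. By Lemma~\ref{l:inverted}, some conjugate $w$ of $u$ inverts $c$, and $c$ is the product of the involutions $w$ and $wc$. Conjugating, we obtain an involution $j$ such that $uj$ has order $3$. Thus
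\[juj = uju.\]

As $u^j$ does not commute with $u$, we have $j \notin N(U) = N(H)$. So we may now take $A = (H\cap H^j)^\circ$, which $j$ normalises. Set $B = UA$. For every $a \in A$,
\[j u^a j = (a^{-1})^j \cdot uju \cdot a^j \in BjB.\]
By transitivity of $A$ on $U\setminus\{1\}$, we get $jBj \subseteq B \cup BjB$. Hence $P := B \cup BjB$ is a definable subgroup. It has rank $3$, since $(B \cap B^j)^\circ = A$. If $P^\circ$ were soluble, then $U = B'$ and $U^j$ would lie in the nilpotent group $F^\circ(P^\circ)$ of rank $2$, and would commute. So $P^\circ$ is nonsoluble. As it shares $B$ with $H$, this contradicts Lemma~\ref{l:amalgam}.
\end{proof}

\subsection{Killing odd type: generic elements}

\begin{lemma}\label{l:generic}
Let $V$ be a connected abelian subgroup with $N^\circ(V) = V$. Assume that $V$ has rank $2$, or is divisible of rank $1$. Then $\bigcup_{g \in G} V^g$ is generic in $G$. Moreover, if $\Gamma$ is a definable, generic, conjugation-invariant subset of $G$, then $\{v \in V \cap \Gamma : C^\circ(v) = V\}$ is generic in $V$.
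\end{lemma}
\begin{proof}
The definable set $V^* = \{v \in V : C^\circ(v) = V\}$ is generic in $V$. Indeed, in rank $2$ it is $V \setminus\{1\}$ by Proposition~\ref{p:centralisers}, and in rank $1$ it contains all elements of infinite order. Distinct conjugates of $V^*$ are disjoint. So for every non-empty, definable, $N(V)$-invariant set $Y \subseteq V^*$,
\[\rk \bigcup_{g\in G} Y^g = 5 - \rk V + \rk Y.\]
Taking $Y = V^*$ gives the first claim. As $G$ is connected, this generic union meets $\Gamma$ generically, so taking $Y = V^* \cap \Gamma$ gives the second.
\end{proof}

\begin{lemma}\label{l:notinverted}
If $V$ is a connected subgroup of rank $2$ with $N^\circ(V) = V$, then no element of $J$ inverts $V$.
\end{lemma}
\begin{proof}
If $w \in J$ inverts $V$, then $V$ is abelian and $wV \subseteq J$. Each $v \in V$ equals $\mu(i,iv)$ for all $i \in wV$. So $\mu$ has fibres of rank at least $2$ over the generic set $\bigcup_{g} V^g$. This gives $\rk (J\times J) \ge 7$, against Lemma~\ref{l:count}.
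\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:involutions}]
By Fact~\ref{f:bbc} and Lemma~\ref{l:even}, some maximal torus $T$ contains an involution $k$. By Corollary~\ref{c:centre}, $Q := C(T)$ is connected, abelian, and of rank at most $2$. As $T$ is its only maximal torus, Fact~\ref{f:tori} gives $N^\circ(Q) = Q$. So Lemma~\ref{l:generic} applies to $Q$.

\emph{No element of $J$ inverts $Q$.} If $\rk Q = 2$, this is Lemma~\ref{l:notinverted}. If $\rk Q = 1$, then $Q$ is a non-normal subgroup of the group $C^\circ(k)$, which has rank $2$. An element inverting $Q$ would fix $k$ and normalise $C^\circ(k)$, against Observation~\ref{o:two}(2).

\emph{There is no connected soluble subgroup of rank $3$.} Otherwise, let $A$ be as in Lemma~\ref{l:soluble}. Applying Lemma~\ref{l:generic} to $A$ with $\Gamma = \bigcup_g Q^g$, we find an element $a$ of some $Q^g$ with $C^\circ(a) = A$. Then $Q^g \le A$, so $Q^g = A$. But an involution inverts $A$ by Lemma~\ref{l:inverted}, contradicting the previous paragraph.

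Consequently every connected subgroup $V$ of rank $2$ satisfies $N^\circ(V) = V$, and is inverted by no element of $J$. Suppose that $\mu$ has a fibre of rank $2$ over some $x \neq 1$. Then $V = C^\circ(x)$ has rank $2$, and the elements of $J$ inverting $x$ form a subset of rank $2$ in $N(V)$. By Observation~\ref{o:invert} one of them inverts $V$, which is impossible. So the fibres of $\mu$ over non-trivial elements have rank at most $1$. Since $J \times J$ has rank $6$, the image of $\mu$ is generic in $G$.

By Lemma~\ref{l:generic}, for generic $x \in Q$ we have $C^\circ(x) = Q$ and $x$ is inverted by an element of $J$. That element normalises $Q$. But $N(Q)$ induces only finitely many automorphisms on the abelian group $Q$. So a single element of $J$ inverts a generic subset of $Q$, and hence all of $Q$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the Theorem]
By Proposition~\ref{p:involutions} and the lifting of torsion, no definable section of $G$ has an involution. A connected subgroup of rank $3$ would provide one: by Fact~\ref{f:three} if it is nonsoluble, and by the $2$-transitive action of Lemma~\ref{l:soluble} if it is soluble. So proper connected subgroups have rank at most $2$. For any field $K$, one of $K_+$ and $K^\times$ has an involution, so by Facts~\ref{f:one} and~\ref{f:two} these subgroups are all nilpotent. Every proper definable subgroup of $G$ is therefore nilpotent-by-finite, and $G$ is bad.
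\end{proof}

\end{document}
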